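\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PX}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\spde}{\textsc{spde}}
\newcommand{\A}[1]{\textbf{A}$_{#1}$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the averaging rate and the deviation limit for
slow-fast stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slow mode of a slow-fast stochastic reaction-diffusion system stays
within a distance of order~$\sqrt\e$ of its average, and the rescaled
difference has a conditionally Gaussian limit. This article gives a short
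proof of both facts for the class of equations considered by Wang and
Roberts, with cubic growth, square integrable initial data and possibly
degenerate noise. The rate comes from the maximum principle. The limit
comes from a scalar central limit theorem and a linearisation along
deterministic paths. No Poisson equation, martingale problem or second
derivative of the coefficients is used. The deviation equation originally
stated for this class lacks a drift term; we prove the corrected statement
and give a counterexample to the original one.
\end{abstract}

\noindent\textit{Keywords:} slow-fast stochastic partial differential
equations, averaging, normal deviation, maximum principle

\section{Introduction}\label{sec:intro}

When a random system evolves on two well separated time scales, one usually
replaces the fast modes by their statistical equilibrium. This leaves a
closed equation for the slow modes. To use that equation one needs the size
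of the error it commits and the law of this error.

For ordinary differential equations these questions go back to
Khasminskii~\cite{Kha}. For stochastic partial differential equations
(\spde{}s), Cerrai and Freidlin~\cite{CF} proved an averaging principle,
and Cerrai~\cite{Cer} found the normal deviations of a reaction-diffusion
equation perturbed by a fast motion. Wang and Roberts~\cite{WR} treated a
fully coupled system with cubic growth, by time discretisation and a
martingale problem. Later work on the optimal rate rests on the Poisson
equation of the fast process~\cite[e.g.]{Bre,RXY}. The closest such work
is by R\"ockner, Xie and Yang~\cite{RXY}, who obtain the deviation from a
Poisson equation and a Kolmogorov equation in Hilbert space. They allow
H\"older dependence on the fast variable and obtain a rate for the law at
each fixed time. On the other hand they need nondegenerate noise, and
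linear growth and two derivatives in the slow variable.

This article concerns the system of~\cite{WR}. On a bounded open
interval~$D$, with zero Dirichlet boundary values, let
\begin{align}
du^\e&=\big[\Delta u^\e+f(u^\e,v^\e)\big]\,dt+\sigma_1\,dW_1\,,
 & u^\e(0)&=u_0\in L^2(D)\,,\label{e:u}\\
dv^\e&=\frac1\e\big[\Delta v^\e+g(u^\e,v^\e)\big]\,dt
 +\frac{\sigma_2}{\sqrt\e}\,dW_2\,, & v^\e(0)&=v_0\in L^2(D)\,,\label{e:v}
\end{align}
where $W_1$ and $W_2$ are independent Wiener processes. Let $\mu_x$ be the
invariant measure of the fast equation when the slow mode is frozen
at~$x$. The averaged equation is
\begin{equation}\label{e:av}
du=\big[\Delta u+\bar f(u)\big]\,dt+\sigma_1\,dW_1\,,\quad u(0)=u_0\,,
\qquad \bar f(x)=\int f(x,y)\,\mu_x(dy)\,.
\end{equation}
We prove that $z^\e=(u^\e-u)/\sqrt\e$ is bounded in probability
(Section~\ref{sec:average}) and converges in distribution
(Section~\ref{sec:deviation}), both in the supremum norm over time and
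space.

The deviation theorem of~\cite{WR} is false as stated, so it has to be
corrected before it can be proved.\footnote{All references to~\cite{WR} are
to the arXiv version of April 2009.} Its drift is the average of~$f'_x$\,.
The true drift is the derivative of the average~$\bar f$, as
in~\cite{RXY}, and this also records the dependence of~$\mu_x$ on~$x$.
Section~\ref{sec:examples} gives a linear counterexample.

The proof has three steps. First we condition on~$W_1$\,, which makes $u$
deterministic. The forcing of~$z^\e$ produced by the equilibrium fast mode
along~$u$ is then exactly centred, and it behaves as a white noise. Second,
the maximum principle bounds~$z^\e$ path by path in terms of this forcing,
so no estimate of $(u^\e,v^\e)$ uniform in~$\e$ is needed. Third, by
tightness $z^\e$ is close to one of finitely many deterministic paths.
Along such a path the remaining term is identified by computing a mean and
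a variance.

The ingredients are classical. The comparison with the equilibrium fast
mode along~$u$ is taken from~\cite{WR}. The noise is handled with Gordin's
martingale differences~\cite{Gor}, Bernstein's blocks~\cite{Ber} and the
heat kernel bound familiar from Walsh~\cite{Wal}. The maximum principle is
used as by Nualart and Pardoux~\cite{NP}. The fast process is built by the
Lyapunov--Perron method, and the reduction to finitely many paths is the
usual equicontinuity argument of empirical process theory.

\section{Preliminaries and main results}\label{sec:pre}

Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $H=L^2(D)$, and $\|\cdot\|$ for the norm of~$H_0^1(D)$. Let $A$
be the Dirichlet Laplacian, with $Ae_k=-\lambda_ke_k$ for the orthonormal
sine basis~$(e_k)$. Fix $T>0$\,, let $0<\e\le1$\,, and put
\[
\cX=L^2(0,T;H)\,,\qquad \cC=C([0,T]\times\bar D)\,.
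\]
The norm of~$\cC$ is $\|\cdot\|_\infty$\,, and $\|\cdot\|_m$ with
$2\le m<\infty$ is the norm of $L^m(\Omega)$ or $L^m(\Omega;H)$. Paths on
$[0,T]$ are continued as constants to the left and right. Constants~$C$
never depend on~$\e$. The numbers $\sigma_1,\sigma_2$ are arbitrary, and the
assumptions are these.
\begin{description}
\item[A$_1$] $f:\R^2\to\R$ is continuous, $x\mapsto f(x,y)-C_fx$ is
nonincreasing, $|f(x,y)-f(x,y')|\le C_f|y-y'|$ and
$|f(x,0)|\le C(1+|x|^3)$.
\item[A$_2$] $|g(x,y)-g(x',y')|\le C_g(|x-x'|+|y-y'|)$, and
$\gamma:=\lambda_1-C_g>0$\,.
\item[A$_3$] The covariance operators $Q_1,Q_2$ of $W_1,W_2$ have finite
trace.
\item[A$_4$] $f$ and $g$ are $C^1$, and $|f'_x(x,y)|\le C(1+|x|^3+|y|)$.
\end{description}
Hypotheses \textbf{H}$_1$--\textbf{H}$_4$ of~\cite{WR} imply \A1--\A3.
Assumption~\A4 is needed only for the deviation. It is not listed
in~\cite{WR}, but the proof there differentiates the fast solution with
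respect to the slow mode, uses the continuity of~$f'_x$\,, and uses a
quadratic bound on~$f'_x$ in the local Lipschitz estimate for~$\bar f$.
Section~\ref{sec:examples} shows that neither the differentiability of~$g$
nor a bound on~$f'_x$ can simply be omitted.

The results concern only the law of the solution for each~$\e$. So we take
$W_2(t)=\sqrt\e\,W(t/\e)$, where $W$ is a two-sided $Q_2$-Wiener process
independent of~$W_1$\,. In the fast time~$\tau$, the fast equation with
input~$p(\tau)\in H$ reads
\begin{equation}\label{e:fast}
dY=\big[AY+g(p(\tau),Y)\big]\,d\tau+\sigma_2\,dW(\tau)\,.
\end{equation}
The first result is standard, and is proved in Section~\ref{sec:estimate}.

\begin{theorem}\label{thm:mixing}
Assume \A2 and \A3. For $p\equiv x\in H$, equation~\eqref{e:fast} has a
stationary solution~$\eta_x$\,, and every solution satisfies
$|Y(\tau)-\eta_x(\tau)|\le e^{-\gamma\tau}|Y(0)-\eta_x(0)|$ for
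$\tau\ge0$\,. Hence the law~$\mu_x$ of $\eta_x(0)$ is the only invariant
measure.
\end{theorem}

The second result contains Theorem~2 of~\cite{WR}.

\begin{theorem}\label{thm:averaging}
Assume \A1--\A3, and let $u_0,v_0\in H$. For every $\kappa>0$ there is a
constant~$C^\kappa_T$ such that
\[
\PX\big\{\|u^\e-u\|_\infty\le C^\kappa_T\sqrt\e\big\}>1-\kappa
\qquad\text{for all }\e\in(0,1]\,.
\]
\end{theorem}

To describe the deviation, set $\Phi_x(\tau)=f(x,\eta_x(\tau))-\bar f(x)$.
The term $f(x,0)$ cancels here, so $\Phi_x(\tau)\in H$ for every $x\in H$.
For $x\in L^6(D)$ and $k\in C(\bar D)$, let $\zeta_x^k$ be the stationary
solution, given by~\eqref{e:zeta} below, of
$\dot\zeta=A\zeta+g'_y(x,\eta_x)\zeta+g'_x(x,\eta_x)k$\,. Define
\begin{align}
B(x)&=\int_{-\infty}^\infty\E\big[\Phi_x(\tau)\otimes\Phi_x(0)\big]\,d\tau\,,
 \label{e:B}\\
\bar f'(x)k&=\E\big[f'_x(x,\eta_x(0))\,k\big]
 +\E\big[f'_y(x,\eta_x(0))\,\zeta_x^k(0)\big]\,.\label{e:df}
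\end{align}
We shall see that $\bar f'$ is the directional derivative of~$\bar f$.

\begin{theorem}\label{thm:deviation}
Assume \A1--\A4, and let $u_0,v_0\in H$. The operators $B(x)$ are symmetric,
nonnegative and of trace class. As $\e\to0$\,, $z^\e=(u^\e-u)/\sqrt\e$
converges in distribution in~$\cC$, and hence in $C([0,T];H)$, to the unique
mild solution with paths in~$\cC$ of
\begin{equation}\label{e:z}
dz=\big[Az+\bar f'(u)z\big]\,dt+\sqrt{B(u)}\,d\overline W\,,\qquad z(0)=0\,.
\end{equation}
Here $\overline W$ is a cylindrical Wiener process on~$H$ independent
of~$W_1$\,. Given~$W_1$\,, the process $z$ is centred Gaussian.
\end{theorem}

Theorem~3 of~\cite{WR} has only the first term of~\eqref{e:df}. It also
writes $2\int_0^\infty$ in~\eqref{e:B}. This gives the same quadratic form,
and \eqref{e:B} is the symmetric operator that belongs to it.

\section{Some preliminary estimates}\label{sec:estimate}

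This section collects estimates for the heat kernel, the fast equation and
the averaged solution. For $\phi\in\cX$ write
\[
S\phi(t)=\int_0^te^{A(t-s)}\phi(s)\,ds\,,\qquad
G_{t,\xi}(s)=\mathbf 1_{s<t}\sum_ke^{-\lambda_k(t-s)}e_k(\xi)\,e_k\,,
\]
so that $S\phi(t,\xi)=(G_{t,\xi},\phi)_\cX$\,. Since $\lambda_k=\lambda_1k^2$,
$|e_k(\xi)|\le C$ and $|e_k'(\xi)|\le Ck$, integrating each mode in~$s$ gives
\begin{equation}\label{e:G}
|G_{t,\xi}-G_{t',\xi'}|_\cX^2
\le C\sum_k\min\big\{k^{-2},\,|t-t'|+|\xi-\xi'|^2\big\}
\le C\big(|t-t'|^{1/2}+|\xi-\xi'|\big)\,.
\end{equation}
Also $G_{0,\xi}=0$\,. By the Arzel\`a--Ascoli theorem and the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:S}
S:\cX\to\cC\text{ is compact},\qquad
\sup_\xi|S\phi(t,\xi)|^2\le C\int_0^t|\phi(s)|^2\,ds\,.
\end{equation}

For the fast equation we use the space of histories
$\cH=L^2((-\infty,0),e^{\gamma\tau}d\tau;H)$ and the operators
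\[
K\phi(\tau)=\int_{-\infty}^\tau e^{A(\tau-s)}\phi(s)\,ds\,,\qquad
K_0\phi=K\phi(0)\,.
\]
The bound $|e^{A\tau}x|\le e^{-\lambda_1\tau}|x|$ and Young's inequality show
that $K_0:\cH\to H$ is bounded and that
\begin{equation}\label{e:K}
C_g\|K\|_{\mathcal L(\cH)}\le\frac{C_g}{\lambda_1-\gamma/2}<1\,.
\end{equation}
Let $\cF_\sigma^\tau$ be generated by the increments of~$W$ in
$[\sigma,\tau]$, and put $\cF^\tau=\cF_{-\infty}^\tau$\,.

\begin{lemma}\label{lem:fast}
Assume \A2 and \A3. Each bounded continuous $p:\R\to H$ determines a mild
solution~$Y^p$ of~\eqref{e:fast} on the whole line such that
\begin{align}
|Y^p(\tau)-Y^{p'}(\tau)|&\le C\,|p(\tau+\cdot)-p'(\tau+\cdot)|_\cH\,,
 \label{e:lip}\\
|Y^p(\tau)-Y(\tau)|&\le e^{-\gamma(\tau-\sigma)}|Y^p(\sigma)-Y(\sigma)|
 \label{e:contr}
\end{align}
for any solution $Y$ on $[\sigma,\tau]$ with input~$p$. The construction is
pathwise, so $p$ may be random. If $p$ is deterministic, then $Y^p(\tau)$ is
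$\cF^\tau$-measurable and $\|Y^p(\tau)\|_m\le C_m(1+\sup|p|)$. If also \A1
holds and $x\in H$, then
$\Psi=f(x,Y^p(\tau))-\E f(x,Y^p(\tau))$ satisfies, for
$\sigma\le\tau\le\sigma'$,
\begin{equation}\label{e:mix}
\big\|\E[\Psi\mid\cF^\sigma]\big\|_m
+\big\|\Psi-\E[\Psi\mid\cF_\sigma^{\sigma'}]\big\|_m
\le C_m(1+\sup|p|)\,e^{-\gamma(\tau-\sigma)}\,.
\end{equation}
\end{lemma}

\begin{proof}
The process $Z(\tau)=\sigma_2\int_{-\infty}^\tau e^{A(\tau-s)}\,dW(s)$ is
continuous, stationary and Gaussian in~$H$. By~\eqref{e:K} the equation
\begin{equation}\label{e:fix}
Y=Kg(p,Y)+Z
\end{equation}
has a unique solution $Y^p\in\cH$, and
\[
|Y^p-Y^{p'}|_\cH\le C|p-p'|_\cH\,,\qquad
|Y^p|_\cH\le C(1+|p|_\cH+|Z|_\cH)\,.
\]
As $Y^p(0)=K_0g(p,Y^p)+Z(0)$, this gives \eqref{e:lip} and the moment bound
at $\tau=0$\,. The same construction works on every half-line
$(-\infty,\tau]$, and the solutions agree by uniqueness. Gronwall's lemma
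for $e^{\lambda_1\tau}|Y^p(\tau)-Y(\tau)|$ gives~\eqref{e:contr}.

Now let $Y$ be the solution with $Y(\sigma)=0$\,, and define $\tilde\Psi$
like~$\Psi$ with $Y$ in place of~$Y^p$. Then $\tilde\Psi$ is centred and
$\cF_\sigma^\tau$-measurable, and hence independent of~$\cF^\sigma$.
By~\eqref{e:contr},
$\|\Psi-\tilde\Psi\|_m\le2C_fe^{-\gamma(\tau-\sigma)}\|Y^p(\sigma)\|_m$\,.
This proves~\eqref{e:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\eta_x=Y^p$ with $p\equiv x$\,. Then $\eta_x(\tau)$ is a fixed function
of $x$ and $Z(\tau+\cdot)$, so the processes~$\eta_x$ are jointly stationary.
The rest is~\eqref{e:contr}.
\end{proof}

For existence we quote a special case of~\cite[Theorem~1.1]{LR}. Let
$V\subset H\subset V^*$ be a Gelfand triple, and let $\mathcal A:V\to V^*$ be
hemicontinuous with
\begin{gather*}
\langle\mathcal Ax-\mathcal Ax',x-x'\rangle\le C|x-x'|^2,\qquad
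\langle\mathcal Ax,x\rangle\le C(1+|x|^2)-c\|x\|_V^2\,,\\
\|\mathcal Ax\|_{V^*}\le C(1+\|x\|_V)(1+|x|^2)\,,
\end{gather*}
where $c>0$\,. Then $dX=\mathcal AX\,dt$, with additive trace class Wiener
noise and any initial value in~$H$, has a unique adapted solution with paths
in $C([0,T];H)\cap L^2(0,T;V)$. On an interval $L^1\subset H^{-1}$, and
$|x|_{L^\infty}^2\le C|x|\,\|x\|$ gives
\[
|x|_{L^3}^3\le C|x|^2\|x\|\,,\qquad |x|_{L^6}^6\le C|x|^4\|x\|^2.
\]
The first inequality and \A1--\A3 verify the conditions
for~\eqref{e:u}--\eqref{e:v}. They also verify them for~\eqref{e:av},
because $\bar f(x)=\E f(x,\eta_x(0))$ and
$|\eta_x(0)-\eta_{x'}(0)|\le C|x-x'|$ by~\eqref{e:lip}. The second inequality
shows that almost surely $u^\e,u\in L^6((0,T)\times D)$. Hence
$f(u^\e,v^\e)$ and $\bar f(u)$ belong to~$\cX$.

We need one more property of~$u$. For Brownian motion itself it is well
known~\cite{HV}.

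\begin{lemma}\label{lem:slow}
Assume \A1--\A3. Almost surely
\[
L:=\sup_{r>0}\frac1r\int_0^T|u(t)-u(t-r)|^2\,dt<\infty\,.
\]
\end{lemma}

\begin{proof}
Put $J(r)=|W_1-W_1(\cdot-r)|_\cX$\,. Increments over disjoint intervals are
independent, so $\E J(r)^2\le Cr$ and $\operatorname{Var}J(r)^2\le Cr^3$. For
$r_n=2^{-n}T$ the variances of $J(r_n)^2/r_n$ are therefore summable, and
this sequence is almost surely bounded. As $J$ is continuous and
subadditive, binary expansion of~$r$ shows that $J(r)^2/r$ is almost surely
bounded on $(0,T]$.

The times $t<r$ contribute at most $4\sup|u|^2$ to~$L$. For $t\ge r$ put
$\alpha=Au+\bar f(u)\in L^2(0,T;H^{-1})$, and pair
\[
u(t)-u(t-r)=\int_{t-r}^t\alpha(s)\,ds+\sigma_1\big(W_1(t)-W_1(t-r)\big)
\]
with its left side. Integration in~$t$ and Young's inequality give
\[
\int_r^T|u(t)-u(t-r)|^2\,dt
\le4r\,|\alpha|_{L^2(0,T;H^{-1})}|u|_{L^2(0,T;H_0^1)}+\sigma_1^2J(r)^2.
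\qedhere
\]
\end{proof}

\section{The averaged equation}\label{sec:average}

In this section and the next we condition on~$W_1$\,, so that $\E$ and $\PX$
refer to $W$ alone. This is allowed by independence and Fubini's theorem,
simultaneously for all $\e$ in any given sequence. Thus $u$ is a fixed path
in $C([0,T];H)\cap L^6((0,T)\times D)$ with
\[
M:=1+\sup_t|u(t)|^2+L<\infty\,.
\]
In this section the constants~$C$ do not depend on that path.

Let $\eta^\e(t)=\eta_{u(t)}(t/\e)$. For $h\in\cC$ let $V_h^\e(t)=Y^p(t/\e)$,
where $p(\tau)=(u+\sqrt\e\,h)(\e\tau)$. This is the fast mode driven by the
slow path $u+\sqrt\e\,h$\,. Put
\[
q_h^\e(t,\tau)=h(t+\e\tau)+\frac{u(t+\e\tau)-u(t)}{\sqrt\e}\,.
\]
By~\eqref{e:lip} and the definition of~$L$,
\begin{equation}\label{e:V}
\frac1\e\int_0^t|V_h^\e-\eta^\e|^2\,ds\le C\int_0^t|q_h^\e(s,\cdot)|_\cH^2\,ds
\le CL+C\int_0^t\sup_{r\le s}|h(r)|^2\,ds\,.
\end{equation}

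Subtracting \eqref{e:av} from~\eqref{e:u} gives
$z^\e=\e^{-1/2}S[f(u^\e,v^\e)-\bar f(u)]$. So $z^\e\in\cC$, and
\begin{equation}\label{e:split}
z^\e=S\Theta^\e+S\Gamma^\e(z^\e)+SI^\e,
\end{equation}
where
\begin{align*}
\Theta^\e(t)&=\e^{-1/2}\,\Phi_{u(t)}(t/\e)\,,\\
\Gamma^\e(h)&=\e^{-1/2}\big[f(u+\sqrt\e\,h,V_h^\e)-f(u,\eta^\e)\big]\,,\\
I^\e&=\e^{-1/2}\big[f(u^\e,v^\e)-f(u^\e,V^\e_{z^\e})\big]\,.
\end{align*}
The last term is an initial layer. Indeed $v^\e$ and $V^\e_{z^\e}$ have the
same input, so \eqref{e:contr} gives
\begin{equation}\label{e:I}
|I^\e(t)|\le C_f\,\e^{-1/2}e^{-\gamma t/\e}\,|v_0-\eta_{u_0}(0)|\,.
\end{equation}
The first term satisfies the same moment bound as a white noise.

\begin{lemma}\label{lem:moment}
Assume \A1--\A3. For deterministic $\phi\in\cX$ and $m\ge2$\,,
\[
\|(\phi,\Theta^\e)_\cX\|_m^2\le C_mM|\phi|_\cX^2\,.
\]
The family $(S\Theta^\e)$ is tight in~$\cC$, and
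$\E\|S\Theta^\e\|_\infty^2\le CM$.
\end{lemma}

\begin{proof}
Let $X=(\phi,\Theta^\e)_\cX$ and
$X_k=\E[X\mid\cF^k]-\E[X\mid\cF^{k-1}]$ for integers~$k$. By~\eqref{e:mix},
$\E[X\mid\cF^k]\to0$ in~$L^m$ as $k\to-\infty$\,, so $X=\sum_kX_k$\,. Times
$t\le\e(k-1)$ do not contribute to~$X_k$\,. For the others we
use~\eqref{e:mix} and then the Cauchy--Schwarz inequality:
\[
\|X_k\|_m^2
\le\frac{C_mM}\e\Big(\int_{t>\e(k-1)}e^{-\gamma(t/\e-k)}|\phi(t)|\,dt\Big)^2
\le C_mM\int_{t>\e(k-1)}e^{-\gamma(t/\e-k)}|\phi(t)|^2\,dt\,.
\]
Burkholder's inequality for martingale differences gives
$\|X\|_m^2\le C_m\sum_k\|X_k\|_m^2$\,, and summing over~$k$ proves the first
claim.

Now take $\phi=G_{t,\xi}-G_{t',\xi'}$\,. By~\eqref{e:G} the increments of the
field $S\Theta^\e$ have $L^m$~norm at most
$C_m\sqrt M\,(|t-t'|+|\xi-\xi'|)^{1/4}$, and the field vanishes at $t=0$\,.
Kolmogorov's criterion with $m=10$ bounds a H\"older norm of $S\Theta^\e$ by
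$C\sqrt M$ in $L^{10}(\Omega)$. This gives the other claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:averaging}]
With $V=V^\e_{z^\e}$ write $\Gamma^\e(z^\e)=C_fz^\e-P+R$\,, where
\[
P=C_fz^\e-\frac{f(u^\e,V)-f(u,V)}{\sqrt\e}\,,\qquad
R=\frac{f(u,V)-f(u,\eta^\e)}{\sqrt\e}\,.
\]
Then $P\in\cX$, and $Pz^\e\ge0$ pointwise by~\A1. Equation~\eqref{e:split}
becomes $z^\e=\psi+\rho$ with
\[
\psi=S(\Theta^\e+I^\e+C_fz^\e+R)\,,\qquad
\dot\rho=A\rho-P\,,\quad\rho(0)=0\,.
\]
Fix $t$, and let $\psi^*(t)$ and $z^*(t)$ be the maxima of $|\psi|$ and
$|z^\e|$ on $[0,t]\times\bar D$. Put $\rho_+=\max\{\rho-\psi^*(t),0\}$. On
$[0,t]\times D$ the inequality $\rho_+>0$ forces $z^\e>0$\,, and so $P\ge0$\,.
Hence
\[
\frac12\frac d{ds}|\rho_+|^2=-\|\rho_+\|^2-\langle P,\rho_+\rangle\le0
\qquad\text{for almost all }s\le t\,,
\]
and $\rho\le\psi^*(t)$ on $[0,t]\times D$. In the same way
$\rho\ge-\psi^*(t)$. Thus $z^*(t)\le2\psi^*(t)$.

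Since $|R|\le C_f\e^{-1/2}|V-\eta^\e|$, the bounds \eqref{e:S}
and~\eqref{e:V} yield
\[
z^*(t)^2\le C\big(\|S\Theta^\e\|_\infty^2+|I^\e|_\cX^2+L\big)
 +C\int_0^tz^*(s)^2\,ds\,.
\]
By Gronwall's lemma, Lemma~\ref{lem:moment} and~\eqref{e:I},
\begin{equation}\label{e:rate}
\E\|z^\e\|_\infty^2\le CM\,.
\end{equation}
Finally remove the conditioning. The probability that $\|z^\e\|_\infty>r$ is
at most the mean of $\min\{1,CM/r^2\}$ over~$W_1$\,. This does not depend
on~$\e$, and it tends to zero as $r\to\infty$\,.
\end{proof}

\section{The deviation}\label{sec:deviation}

We pass to the limit in~\eqref{e:split}, one term at a time. Throughout this
section \A1--\A4 hold, and constants may depend on the fixed path~$u$.

\begin{lemma}\label{lem:clt}
The operators $B(x)$ are symmetric and nonnegative, with trace bounded on
bounded subsets of~$H$. Moreover $S\Theta^\e$ converges in distribution
in~$\cC$ to
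\[
N(t)=\int_0^te^{A(t-s)}\sqrt{B(u(s))}\,d\overline W(s)\,.
\]
\end{lemma}

\begin{proof}
Condition on the earlier of the two times and use~\eqref{e:mix}. This shows
that $\E[\Phi_{x'}(\tau)\otimes\Phi_x(0)]$ has trace norm at most
$Ce^{-\gamma|\tau|}$ for $x,x'$ in a bounded set. So \eqref{e:B} converges in
trace norm, and $B(x)$ is symmetric by stationarity. By \eqref{e:lip}, \A1
and dominated convergence, $x\mapsto\Phi_x(\tau)$ is continuous from $H$ to
$L^2(\Omega;H)$.

Let $\phi\in C([0,T];H)$ and $X^\e=(\phi,\Theta^\e)_\cX$\,. Joint stationarity
and dominated convergence give
\begin{align*}
\E(X^\e)^2&=\int_0^T\!\!\int_{-t/\e}^{(T-t)/\e}
 \E\big[\langle\phi(t+\e\tau),\Phi_{u(t+\e\tau)}(\tau)\rangle
 \langle\phi(t),\Phi_{u(t)}(0)\rangle\big]\,d\tau\,dt\\
&\longrightarrow\Sigma(\phi):=\int_0^T\langle B(u(t))\phi(t),\phi(t)\rangle\,dt\,.
\end{align*}
The same computation for a constant path shows that $B(x)\ge0$\,.

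Cut $[0,T]$ into $n=\lceil\e^{-1/4}\rceil$ equal intervals $[t_j,t_{j+1}]$.
Let $X_j$ be the contribution of the $j$th interval to~$X^\e$, and let
$\tilde X_j=\E[X_j\mid\cF_{t_j/\e}^{t_{j+1}/\e}]$. The $\tilde X_j$ are
independent and centred. By~\eqref{e:mix} and Lemma~\ref{lem:moment},
\[
\|X_j-\tilde X_j\|_2\le\frac C{\sqrt\e}\int_{t_j}^\infty
 e^{-\gamma(t-t_j)/\e}\,dt\le C\sqrt\e\,,\qquad
\E\tilde X_j^4\le\E X_j^4\le\frac C{n^2}\,.
\]
So $\|X^\e-\sum_j\tilde X_j\|_2\to0$ and $\sum_j\E\tilde X_j^4\to0$\,. By
Lyapunov's central limit theorem, $X^\e$ converges in distribution to a
centred normal variable of variance~$\Sigma(\phi)$. By density and
Lemma~\ref{lem:moment} this holds for all $\phi\in\cX$.

Taking for $\phi$ the linear combinations of the~$G_{t,\xi}$ shows that the
finite dimensional distributions of~$S\Theta^\e$ converge to those of~$N$.
Lemma~\ref{lem:moment} supplies the tightness.
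\end{proof}

Next we turn to the drift. With $c=g'_x(x,\eta_x)$ and $d=g'_y(x,\eta_x)$
acting on~$\cH$ by multiplication, the stationary solution in~\eqref{e:df}
is the solution of $\zeta=K(ck+d\zeta)$. Since $|c|,|d|\le C_g$\,, the
bound~\eqref{e:K} gives
\begin{equation}\label{e:zeta}
\zeta_x^k(0)=\sum_{n\ge0}K_0(dK)^n(ck)\,,\qquad|\zeta_x^k(0)|\le C|k|\,.
\end{equation}
By~\A4, therefore, $|\bar f'(x)k|\le C(1+|x|_{L^6}^3)|k|_{L^\infty}$\,. Define
$\Lambda h=S(\bar f'(u)h)$ for $h\in\cC$. By~\eqref{e:S},
\[
\sup_\xi|\Lambda h(t,\xi)|^2\le\int_0^t\ell(s)\sup_\xi|h(s,\xi)|^2\,ds\,,
\qquad\ell=C(1+|u|_{L^6}^6)\in L^1(0,T)\,.
\]
Iteration gives $\|\Lambda^n\|^2\le|\ell|_{L^1}^n/n!$\,, so $1-\Lambda$ has a
bounded inverse on~$\cC$. The mild form of~\eqref{e:z} is $z=\Lambda z+N$.
Its unique solution is thus $z=(1-\Lambda)^{-1}N$, which is centred Gaussian.

\begin{lemma}\label{lem:drift}
For $\|h\|_\infty,\|h'\|_\infty\le r$\,,
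\begin{equation}\label{e:Glip}
|\Gamma^\e(0)|_\cX\le C\,,\qquad
|\Gamma^\e(h)-\Gamma^\e(h')|_\cX\le C_r(1+|\eta^\e|_\cX)\|h-h'\|_\infty\,,
\end{equation}
and $\E|\eta^\e|_\cX^2\le C$. For each deterministic $h\in\cC$,
$S\Gamma^\e(h)\to\Lambda h$ in $L^2(\Omega;\cC)$.
\end{lemma}

\begin{proof}
The bound on $\Gamma^\e(0)$ follows from~\eqref{e:V}, and that on~$\eta^\e$
from Lemma~\ref{lem:fast}. By \A1 and~\A4 we have pointwise
\[
|\Gamma^\e(h)-\Gamma^\e(h')|\le C_r\big(1+|u|^3+|V_h^\e|\big)\|h-h'\|_\infty
 +C_f\e^{-1/2}|V_h^\e-V_{h'}^\e|\,.
\]
Now $u\in L^6$, and $|V_h^\e|_\cX\le|\eta^\e|_\cX+C_r$ by~\eqref{e:V}, while
$|V_h^\e-V_{h'}^\e|_\cX\le C\sqrt\e\,\|h-h'\|_\infty$ by~\eqref{e:lip}. This
proves~\eqref{e:Glip}.

Fix $h$. By~\eqref{e:Glip}, $\Gamma^\e(h)$ is bounded in $L^2(\Omega;\cX)$.
The compact operator~$S$ on the Hilbert space~$\cX$ is a norm limit of
operators of finite rank. So it suffices to prove that
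$(\phi,\Gamma^\e(h))_\cX\to(\phi,\bar f'(u)h)_\cX$ in $L^2(\Omega)$ for each
$\phi$ in the dense set $C([0,T];H)$.

\emph{The variance.} Put $X(t)=\langle\phi(t),\Gamma^\e(h)(t)\rangle$. For
$s<t$ condition on~$\cF^{s/\e}$, and apply~\eqref{e:mix} to both terms of
$\Gamma^\e(h)(t)$. This gives
$|\operatorname{Cov}(X(s),X(t))|\le C\e^{-1/2}e^{-\gamma(t-s)/\e}\|X(s)\|_2$\,.
Hence $\operatorname{Var}\int_0^TX\,dt\le C\sqrt\e$\,.

\emph{The mean.} Write $q^\e=q_h^\e$\,. For each~$t$ shift the fast time by
$t/\e$\,. Then $(V_h^\e(t),\eta^\e(t))$ has the law of
$(Y^p(0),\eta_{u(t)}(0))$, where now $p=u(t)+\sqrt\e\,q^\e(t,\cdot)$. Let
$\eta=\eta_{u(t)}$ and $\delta^\e=(Y^p-\eta)/\sqrt\e$\,. Subtracting the two
equations~\eqref{e:fix} gives $\delta^\e=K(c^\e q^\e+d^\e\delta^\e)$, with
\[
(c^\e,d^\e)=\int_0^1\nabla g\big(u(t)+\theta\sqrt\e\,q^\e,\;
 \eta+\theta\sqrt\e\,\delta^\e\big)\,d\theta\,.
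\]
Solving for $\delta^\e(0)$ as in~\eqref{e:zeta}, we find
\begin{equation}\label{e:mean}
\E\,\Gamma^\e(h)(t)=\E\Big[a^\e h(t)
 +b^\e\sum_{n\ge0}K_0(d^\e K)^n(c^\e q^\e)\Big]\,,
\end{equation}
where
\begin{align*}
a^\e&=\int_0^1f'_x\big(u(t)+\theta\sqrt\e\,h(t),\;\eta(0)\big)\,d\theta\,,\\
b^\e&=\int_0^1f'_y\big(u(t)+\sqrt\e\,h(t),\;
 \eta(0)+\theta\sqrt\e\,\delta^\e(0)\big)\,d\theta\,.
\end{align*}
By \A4 and dominated convergence, $a^\e\to f'_x(u,\eta(0))$ in
$L^2(\Omega;\cX)$. By~\eqref{e:V}, $q^\e$ is bounded in $L^2(0,T;\cH)$, and by
\eqref{e:K} we have $|\delta^\e|_\cH+|\delta^\e(0)|\le C|q^\e(t,\cdot)|_\cH$\,.
Hence the uniformly bounded functions $b^\e$, $c^\e$ and~$d^\e$ converge in
measure to $f'_y(u,\eta(0))$, $g'_x(u,\eta)$ and $g'_y(u,\eta)$. Here the
measure is $\PX\otimes dt\otimes d\xi$ for~$b^\e$, with the further factor
$e^{\gamma\tau}d\tau$ for $c^\e$ and~$d^\e$.

Moreover $q^\e$ converges weakly in $L^2(0,T;\cH)$ to the function
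$(t,\tau)\mapsto h(t)$. Its first term converges strongly. Its second term is
bounded, and for $\chi\in C_c^1(0,T)$ and $\omega\in C_c((-\infty,0);H)$ its
inner product with $\chi(t)\omega(\tau)$ equals
\[
\iint\frac{\chi(t-\e\tau)-\chi(t)}{\sqrt\e}\,
 \langle u(t),\omega(\tau)\rangle\,e^{\gamma\tau}\,dt\,d\tau=O(\sqrt\e)\,.
\]

Weak convergence in~$L^2$ is preserved by bounded linear operators. It is
also preserved under multiplication by uniformly bounded functions that
converge in measure. So each term of the series in~\eqref{e:mean}, multiplied
by~$b^\e$, converges weakly in $L^2(\Omega;\cX)$. By~\eqref{e:K} the series
converges geometrically, uniformly in~$\e$. Comparison with \eqref{e:zeta}
and~\eqref{e:df} now shows that $\E\,\Gamma^\e(h)\to\bar f'(u)h$ weakly
in~$\cX$.
\end{proof}

For constant paths $u\equiv x$ and $h\equiv k$ the left side
of~\eqref{e:mean} is $\e^{-1/2}[\bar f(x+\sqrt\e\,k)-\bar f(x)]$. In this case
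$q^\e\equiv k$ and all the limits are strong. So $\bar f'$ is indeed the
directional derivative of~$\bar f$.

\begin{proof}[Proof of Theorem~\ref{thm:deviation}]
By~\eqref{e:I}, $I^\e$ is almost surely bounded in~$\cX$ and tends to zero in
$L^1(0,T;H)$. Hence it tends to zero weakly in~$\cX$, and $SI^\e\to0$
in~$\cC$. By \eqref{e:rate} and~\eqref{e:Glip}, $\Gamma^\e(z^\e)$ is bounded
in probability in~$\cX$. As $S$ is compact and $(S\Theta^\e)$ is tight,
\eqref{e:split} shows that $(z^\e)$ is tight in~$\cC$.

Let $\mathcal K\subset\cC$ be compact, and cover it by balls of
radius~$\beta$ with centres $h_1,\dots,h_n\in\mathcal K$. By~\eqref{e:Glip},
\[
\sup_{h\in\mathcal K}\|S\Gamma^\e(h)-\Lambda h\|_\infty
\le\max_j\|S\Gamma^\e(h_j)-\Lambda h_j\|_\infty
 +C_{\mathcal K}(1+|\eta^\e|_\cX)\,\beta\,.
\]
Let $\e\to0$ and then $\beta\to0$\,. By Lemma~\ref{lem:drift} the left side
tends to zero in probability. By tightness, so does
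$S\Gamma^\e(z^\e)-\Lambda z^\e$. Thus \eqref{e:split} reads
\[
z^\e=(1-\Lambda)^{-1}\big(S\Theta^\e+r^\e\big)\,,\qquad
r^\e\to0\text{ in probability in }\cC\,.
\]
By Lemma~\ref{lem:clt}, $z^\e$ converges in distribution to
$(1-\Lambda)^{-1}N=z$\,. Along any sequence $\e\to0$ this holds for almost
every path of~$W_1$\,, and dominated convergence removes the conditioning.
\end{proof}

\section{The FitzHugh--Nagumo system and three examples}\label{sec:examples}

The application in~\cite{WR} has $f=x-x^3+y$\,, $g=x-y$\,, $\sigma_1=0$ and
$\sigma_2=3$\,. On $D=(-l,l)$ with $l<\pi/2$ and with $Q_2$ of finite trace,
it satisfies \A1--\A4. Here $\eta_x$ is an Ornstein--Uhlenbeck process with
mean $(1-A)^{-1}x$\,, so
\[
\bar f(x)=x-x^3+(1-A)^{-1}x\,,\qquad B(x)=9(1-A)^{-1}Q_2(1-A)^{-1}.
\]
By Theorem~\ref{thm:deviation} the deviation has the law of the solution of
\[
dz=\big[Az+(1-3u^2)z+(1-A)^{-1}z\big]\,dt
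 +3(1-A)^{-1}\sqrt{Q_2}\,d\overline W\,.
\]
The term $(1-A)^{-1}z$ is the one missing from~\cite{WR}.

The following examples justify the changes made to Theorem~3 of~\cite{WR}.
In all of them $D=(0,1)$, $u_0=v_0=0$\,, $\sigma_1=0$\,, $\sigma_2=1$ and
$W_2=we_1$ for a scalar Brownian motion~$w$. Each satisfies
\textbf{H}$_1$--\textbf{H}$_4$ of~\cite{WR}, with the constants there equal
to $a=1$ and $b=d=e=1/2$\,. In each, $\eta_0$ is $e_1$ times a centred
Ornstein--Uhlenbeck process with rate $\nu=\pi^2+1$\,, and $u\equiv0$\,.

\paragraph{The drift must be corrected.}
Let $f=-x-y/2$ and $g=x/2-y$\,. Write $\hat z^\e$ and $\hat v^\e$ for the
$e_1$-components of $z^\e$ and~$v^\e$. Eliminating $\int\hat v^\e\,ds$ from
\eqref{e:u}--\eqref{e:v} gives, with $m^\e=0$\,,
\begin{equation}\label{e:ex}
\hat z^\e(t)=-\int_0^t\Big[\Big(\nu+\frac1{4\nu}\Big)\hat z^\e
 +\frac{m^\e}{4\nu}\Big]\,ds-\frac{w(t)}{2\nu}
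 +\frac{\sqrt\e}{2\nu}\,\hat v^\e(t)\,.
\end{equation}
By \eqref{e:lip}, \eqref{e:contr} and~\eqref{e:rate},
\begin{equation}\label{e:exv}
\|v^\e(t)-\eta_0(t/\e)\|_2\le C\big(e^{-\gamma t/\e}+\sqrt\e\big)\,,
\end{equation}
so the last term of~\eqref{e:ex} vanishes in the limit. Hence $\hat z^\e(t)$
converges in law to the value of an Ornstein--Uhlenbeck process with rate
$\nu+1/(4\nu)$, in agreement with~\eqref{e:df}. The equation of~\cite{WR} has
the same noise but the rate~$\nu$. The two variances differ at every $t>0$\,.

\paragraph{A Lipschitz fast reaction is not enough.}
Keep $f$, and let $g=x/2-y+\frac12\min\{|x|,|y|\}$. Then \eqref{e:exv} still
holds, and so does~\eqref{e:ex} with
\[
m^\e=\int_D\min\big\{|z^\e(t,\xi)|,\,\e^{-1/2}|v^\e(t,\xi)|\big\}
 \,e_1(\xi)\,d\xi\ge0\,.
\]
Suppose that $z^\e$ converged in distribution to a centred process, as the
solution of any linear equation of the form~\eqref{e:z} is.
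By~\eqref{e:rate}, $\E\hat z^\e(t)\to0$ boundedly, and the mean
of~\eqref{e:ex} gives $\E\int_0^Tm^\e\,dt\to0$\,. By~\eqref{e:exv},
$\e^{-1/2}|v^\e|\to\infty$ in measure on $\Omega\times(0,T)\times D$. As $z^\e$
is bounded in $L^2$, it follows that $\E\int_0^T|\hat z^\e|\,dt\to0$\,. Then
\eqref{e:ex} forces $w\equiv0$\,, which is absurd.

\paragraph{Some bound on $f'_x$ is needed.}
Let $g=x/2-y$ and
\[
f=-x-\frac y2-\frac{\arctan(xe^{y^4})}{1+y^4}\,.
\]
This $f$ is smooth and decreasing in~$x$, and $f'_y$ is bounded. But
$f'_x(0,y)=-1-e^{y^4}/(1+y^4)$, and $\eta_0(0)$ is a nondegenerate Gaussian
variable at every point of~$D$. So $\E f'_x(0,\eta_0(0))=-\infty$ throughout
$D$, and neither \eqref{e:z} nor its counterpart in~\cite{WR} is defined.
Theorem~\ref{thm:averaging} still applies to this example and to the previous
one.

\end{document}
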